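\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mbf}{\mathbf}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gl}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gen}{Gen}

\begin{document}
\title{Hecke stability of Hermitian theta series via self-dual lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bouganis and Psyroukis on the stability of spaces of Hermitian theta series under $\mathrm{GU}$-Hecke operators, for every imaginary quadratic field, level, rank and degree. It rests on an elementary description of the spherical vectors in the local Weil representation. We also recover their formula for the coefficients of the Hecke action.
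\end{abstract}
\maketitle

\section{Introduction}
A Hecke operator usually turns the theta series of a lattice into a linear combination of theta series of closely related lattices. For classical modular forms this goes back to Eichler \cite{Ei}, and for Siegel modular forms to Freitag \cite{Fr} and Andrianov \cite{An}; see also \cite{Wa}. Bouganis and Psyroukis \cite{BP} recently established the Hermitian version over any imaginary quadratic field. In this paper, we give a short proof of their result.

Let $K$ be an imaginary quadratic field of discriminant $-d_K$, and let $(V,\tau)$ be a positive definite Hermitian space over $K$ of dimension $m\geq1$. Write $\Lambda(\ell,\delta,d)$ for the set of isometry classes of $\mb Z$-integral $\mc O_K$-lattices $(\mc L',\rho)$ in $V$, with $\rho\in\mb Q_{>0}\tau$, of level $\ell$, divisor $\delta$ and volume $d$. For $(\mc L,\tau)$ in this set, $\Gen(\mc L,\tau)$ is the subset of classes isometric to $(\mc L,\tau)$ at every finite prime. The adelic theta series of degree $n\geq1$ attached to these two sets span spaces $\Theta^n(\ell,\delta,d)$ and $\Theta^n(\Gen(\mc L,\tau))$.

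Put $N:=\mathrm{lcm}(\ell,\delta d_K)$ and call a prime \emph{good} if it does not divide $N$. Let $\mc H^{(n)}=\bigotimes'_p\mc H_p^{(n)}$ be the Hecke algebra of $\mathrm{GU}(n,n)$ at the good primes. A superscript $+$ denotes the even subalgebra, spanned by the double cosets whose rational similitude is a norm from $K$.

\begin{theorem}[{\cite[Theorem 1.1]{BP}}]\label{main}
Let $m,n\geq1$.
\begin{enumerate}
\item $\Theta^n(\Gen(\mc L,\tau))$ is stable under $\mc H^{(n)+}$.
\item If $m$ is even or $m<2n+1$, then $\Theta^n(\ell,\delta,d)$ is stable under $\mc H^{(n)}$.
\item In all cases, $\Theta^n(\ell,\delta,d)$ is stable under the algebra generated by the $\mc H_p^{(n)}$ for good split $p$ and the $\mc H_p^{(n)+}$ for good inert $p$.
\end{enumerate}
\end{theorem}

The proof in \cite{BP} follows Andrianov. For $m=n$, it factorises the standard Hecke polynomials in a parabolic Hecke algebra and computes the action of the factors on an auxiliary series. It then uses singular forms, the Siegel operator and the Satake isomorphism to reach the general case. None of these enters our proof of Theorem \ref{main}, and we never choose generators of the Hecke algebra. We use only that a Hecke operator sends spherical vectors of the Weil representation to spherical vectors, together with the following local statement (Propositions \ref{split} and \ref{inert}).

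\begin{theorem}\label{local}
Let $p$ be a good prime, possibly $2$, and let $\rho\in\mb Q_{>0}\tau$. If $(V_p,\rho)$ contains a self-dual lattice, then the spherical Schwartz functions on $V_p^n$ are spanned by the characteristic functions of the sets $M^n$ with $M$ self-dual. If it contains none and $m<2n$, then the only spherical function is $0$.
\end{theorem}

The passage to the local Weil representation is the approach of Rallis \cite{Ra} and Yoshida \cite{Yo}, and the first assertion of Theorem \ref{local} is essentially known. For odd $p$, it is part of Howe's work on unramified dual pairs \cite[Theorem 10.2]{Ho}; see \cite[Proposition 3.4]{Li}. Its counterpart for codes over finite rings is a theorem of Nebe, Rains and Sloane \cite[Theorem 5.5.7]{NRS2}. For the version with finite quadratic modules and $\mathrm{SL}_2(\mb Z)$, see \cite{Sk,Bi}, and \cite{MS} for modules with no self-dual isotropic subgroup.

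We use none of these results, but we borrow two ideas from \cite[Section 4]{NRS1}: inversion over submodules, and the Fourier transform in a single variable. There, they serve to put an averaged operator in triangular form, and its fixed vectors are read off from the Jordan form. At inert primes, we transpose that argument and need only one identity, \eqref{key}, for one extremal lattice. The same identity gives the vanishing assertion, which accounts for the condition $m<2n+1$. At split primes, a partial Fourier transform suffices.

Theorem \ref{main} is proved in Sections \ref{sec:gl}--\ref{sec:global}. In \cite{BP}, it is deduced from a formula for the coefficients of the Hecke action, \cite[Theorem 9.7]{BP}. We recover that formula too, in Section \ref{sec:coefficients}. We do not treat the Eichler matrices of particular operators computed in \cite[Section 10]{BP}.

\begin{notation}
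We write $a^*:=\bar a^{t}$ and $\wh a:=(a^*)^{-1}$. We identify $V^n$ with $M_{m,n}(K)$ and a Hermitian form with its Gram matrix, so that $\rho(x,y)=x^*\rho y$ and $\rho[x]=x^*\rho x$. We put $\mc O_p:=\mc O_K\otimes\mb Z_p$, and $\mb A^N$ is the restricted product of the $\mb Q_p$ over good $p$. The characteristic function of a set $X$ is $\one_X$. Finally, $\psi$ is the character of $\mb A/\mb Q$ with $\psi_\infty(x)=e^{2\pi ix}$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}
In this Section, we fix the definitions and state the standard facts that we use. Let
\[
\mbf G:=\{g\in\gl_{2n}(K)\mid g^*J_ng=\mu(g)J_n,\ \mu(g)\in\mb Q^\times\},\qquad J_n:=\mat{0&-1_n\\1_n&0},
\]
viewed as an algebraic group over $\mb Q$, and let $G:=\ker\mu$. For invertible $a$ and Hermitian $s$, put
\[
\mbf m(a):=\mat{a&0\\0&\wh a},\qquad \mbf n(s):=\mat{1_n&s\\0&1_n},\qquad t_\alpha:=\mat{\alpha1_n&0\\0&1_n}.
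\]
Let $w$ act as $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the coordinates $1,n+1$ and trivially on the others. At each place $v$, the elements $\mbf m(a)$, $\mbf n(s)$ and $w$ generate $G_v$. For good $p$, put $\mbf D_p:=\mbf G_p\cap\gl_{2n}(\mc O_p)$ and $D_p:=\mbf D_p\cap G_p$. Then $D_p$ is generated by those of the above generators that it contains.

The \emph{divisor} of a $\mb Z$-integral lattice $(\mc L',\rho)$ is the greatest common divisor of the values $\rho[x]$, $x\in\mc L'$. Its \emph{level} is the least $\ell\geq1$ such that $\ell\rho[x]\in\mb Z$ on the dual of $\mc L'$ for the form $B(x,y):=\tr_{K/\mb Q}\rho(x,y)$. Its \emph{volume} is the positive rational number which, at every $p$, has the valuation of a Gram determinant of $\mc L'_p$.

A good prime $p$ is unramified, so the $B$-dual of an $\mc O_p$-lattice $M\subset V_p$ equals $M^\#:=\{x\mid\rho(x,M)\subseteq\mc O_p\}$. We call $M$ \emph{integral} if $M\subseteq M^\#$, or equivalently $\rho[M]\subseteq\mb Z_p$, and \emph{self-dual} if $M=M^\#$. All self-dual $\mc O_p$-lattices of rank $m$ are isometric (see \cite[\S7]{Ja} for inert $p$; the split case is clear). A member $\mc L'$ of $\Lambda(\ell,\delta,d)$ is self-dual at good $p$, since both $\mc L'_p$ and its dual are integral.

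As in \cite{BP}, fix a Hecke character $\varphi$ of $K$, unramified at the good primes, which extends the quadratic character of $K/\mb Q$ and has $\varphi_\infty(z)=|z|/z$. Put $\beta(a):=\varphi(\det a)^m|\det a|_K^{m/2}$. The Weil representation $\omega_\rho$ of $G_v$ on the Schwartz space $\mc S(V_v^n)$ is given by the following formulas \cite{We,Ku}:
\begin{equation}\label{weil}
\begin{gathered}
\omega_\rho(\mbf m(a))f(x)=\beta(a)f(xa),\qquad \omega_\rho(\mbf n(s))f(x)=\psi(\tr(\rho[x]s))f(x),\\
\omega_\rho(w)f(x)=\gamma_v(\rho)\int_{V_v}f(y,x_2,\ldots,x_n)\,\psi(B(x_1,y))\,dy.
\end{gathered}
\end{equation}
Here $dy$ is the self-dual measure and $\gamma_v(\rho)$ is the Weil index. It satisfies $\gamma_v(\alpha\rho)=\varphi_v(\alpha)^m\gamma_v(\rho)$, and it equals $1$ at a good prime where $\rho$ admits a self-dual lattice. Hence, for good $p$,
\begin{equation}\label{sign}
\gamma_p(\alpha\tau)=1\quad(p\text{ split}),\qquad \gamma_p(\alpha\tau)=(-1)^{m\,v_p(\alpha)}\quad(p\text{ inert}).
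\end{equation}
Conjugation by $t_\alpha$ fixes $\mbf m(a)$, and sends $\mbf n(s)$ to $\mbf n(\alpha s)$ and $w$ to $\mbf m(\diag(\alpha,1_{n-1}))w$. This gives the usual scaling rule
\begin{equation}\label{scaling}
\omega_\rho(t_\alpha gt_\alpha^{-1})=\omega_{\alpha\rho}(g),\qquad g\in G_v.
\end{equation}

\begin{defn}
Let $p$ be good. A function $f\in\mc S(V_p^n)$ is \emph{spherical} for $\rho$ if it is fixed by $\omega_\rho(D_p)$. By \eqref{weil}, this means:
\begin{enumerate}
\item[(S1)] $f(xa)=f(x)$ for all $a\in\gl_n(\mc O_p)$;
\item[(S2)] $f(x)=0$ unless $\rho(x_i,x_j)\in\mc O_p$ for all $i,j$;
\item[(S3)] $f(x)=\gamma_p(\rho)\int_{V_p}f(y,x_2,\ldots,x_n)\psi(B(x_1,y))\,dy$.
\end{enumerate}
In particular, $\one_{M^n}$ is spherical whenever $M$ is self-dual.
\end{defn}

Let $\Phi_\rho(x):=\exp(-2\pi\tr\rho[x])$ on $V_\infty^n$. For a Schwartz function $\lambda$ on the finite adelic points of $V^n$, the series
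\[
\theta(g;\lambda,\rho):=\sum_{x\in V^n}\bigl(\omega_\rho(g)(\lambda\otimes\Phi_\rho)\bigr)(x),\qquad g\in G_{\mb A},
\]
is left $G_{\mb Q}$-invariant \cite{We}. Taking $\lambda=\lambda_{\mc L}:=\bigotimes_p\one_{\mc L_p^n}$ gives the theta series of $(\mc L,\tau)$, as in \cite[A5]{Sh} and \cite[Section 3]{BP}. It depends only on the isometry class. Following \cite[Section 2]{BP}, we extend it to $\mbf G_{\mb A}$ by
\begin{equation}\label{extension}
\theta(t_\alpha\,g\,z\,t_u):=z^{-mn}\varphi(u)^{mn}\theta(g),\qquad \alpha\in\mb Q^\times,\ g\in G_{\mb A},\ z\in\mb R_{>0},\ u\in\wh{\mb Z}^\times.
\end{equation}
The extension is invariant under $\mbf G_{\mb Q}$ on the left and under $\mbf D:=\prod_{p\nmid N}\mbf D_p$ on the right.

The algebra $\mc H^{(n)}$ is spanned over $\mb C$ by the double cosets $T=\mbf Dg\mbf D=\bigsqcup_i\mbf Dg_i$ in $\mbf G(\mb A^N)$, which act by $(\theta\mid T)(x):=\sum_i\theta(xg_i^{-1})$. The \emph{similitude} of $T$ is the rational number $\alpha:=\prod_{p\nmid N}p^{v_p(\mu(g))}$. As $\mu(\mbf D_p)=\mb Z_p^\times$, we may and do choose representatives with $\mu(g_i)=\alpha$ at every good prime.

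\section{Invariants of the general linear group}\label{sec:gl}
In this Section, $\mathfrak o$ is the ring of integers of a $p$-adic field, and $U$ is a finite-dimensional vector space over that field.

\begin{lemma}\label{inversion}
Let $A\subset U$ be a lattice, and put $X(x):=A+\sum_i\mathfrak ox_i$ for $x\in U^k$. Suppose that $f\in\mc S(U^k)$ is invariant under $\gl_k(\mathfrak o)$ and under translation by $A^k$. Then $f$ is a linear combination of functions $\one_{Y^k}$, where each $Y$ is a lattice with $A\subseteq Y\subseteq X(x)$ for some $x$ in the support of $f$.
\end{lemma}
\begin{proof}
Let $X=X(x)$, and fix a minimal generating set $u_1,\ldots,u_r$ of $X/A$. Lift it along the surjection $\mathfrak o^k\to X/A$ defined by $x$. The lifts are independent modulo the maximal ideal, so they extend to a basis of $\mathfrak o^k$. Subtracting combinations of the lifts, we may place the other basis vectors in the kernel. Thus $f(x)=f(u_1,\ldots,u_r,0,\ldots,0)$, which depends only on $X$.

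So $f$ is a finite linear combination of the characteristic functions $e_X$ of the sets $\{x\mid X(x)=X\}$. Since $\one_{X^k}=\sum_{A\subseteq Y\subseteq X}e_Y$, induction on $[X:A]$ expresses $e_X$ through the $\one_{Y^k}$ with $A\subseteq Y\subseteq X$.
\end{proof}

\section{Split-prime spherical functions}
At a split prime we have $G_p\cong\gl_{2n}(\mb Q_p)$, and the standard change of model makes the action of this group linear.

\begin{proposition}\label{split}
Let $p$ be a good split prime and $\rho\in\mb Q_{>0}\tau$. Every spherical $f$ is a linear combination of functions $\one_{M^n}$ with $M$ self-dual.
\end{proposition}
\begin{proof}
The idempotents of $\mc O_p=\mb Z_p\times\mb Z_p$ split $V_p$ into isotropic subspaces $U$ and $U'$, which $B$ puts in duality. View $f$ as a function of $(x,y)\in U^n\times U'^n$, and set
\[
h(x,z):=\int_{U'^n}f(x,y)\,\psi\Bigl(\sum_jB(z_j,y_j)\Bigr)\,dy,\qquad (x,z)\in U^{2n}.
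\]
By (S1), $h(xa,zb)=h(x,z)$ for $a,b\in\gl_n(\mb Z_p)$. By (S2), $B(x_i,y_j)\in\mb Z_p$ on the support of $f$, so $h$ is unchanged when a $\mb Z_p$-multiple of $x_i$ is added to $z_j$. By (S3), \eqref{sign} and Fourier inversion, $h$ is unchanged by $(x_1,z_1)\mapsto(-z_1,x_1)$.

These substitutions generate $\gl_{2n}(\mb Z_p)$. By Lemma \ref{inversion}, $h$ is a linear combination of functions $\one_{Y^{2n}}$ for lattices $Y\subset U$. If $Y'\subset U'$ is the lattice dual to $Y$, then $M:=Y\oplus Y'$ is self-dual, and the transform of $\one_{M^n}$ is a nonzero multiple of $\one_{Y^{2n}}$. As $f\mapsto h$ is injective, the Proposition follows.
\end{proof}

\section{Inert-prime spherical functions}
In this Section, $p$ is a good inert prime, $\rho\in\mb Q_{>0}\tau$ and $\gamma:=\gamma_p(\rho)=\pm1$. Recall that there is no self-dual lattice if $\gamma=-1$.

\begin{proposition}\label{inert}
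Suppose that $\gamma=1$ or $m<2n$. Every spherical $f$ is a linear combination of functions $\one_{M^n}$ with $M$ self-dual.
\end{proposition}
\begin{proof}
Choose an integral lattice $A$ so small that $f$ is invariant under translation by $A^n$ and supported in $(A^\#)^n$. The integral lattices $M\supseteq A$ lie in $A^\#$, so there are finitely many. For each of them, put $F(M):=\int_{M^n}f$. Subtract from $f$ its orthogonal projection onto the span of the $\one_{M^n}$ with $M\supseteq A$ self-dual. We may then assume that $F(M)=0$ for these $M$, and we must show that $f=0$.

Suppose not. By Lemma \ref{inversion} and (S2), $f$ is a linear combination of the $\one_{M^n}$ with $M\supseteq A$ integral. As $\int|f|^2\neq0$, some $F(M)$ is nonzero. Take $M$ maximal with this property, and scale $f$ so that $F(M)=1$. Then $Q:=M^\#/M$ is nonzero. For $v\in Q$, let $F_1(v)$ be the integral of $f$ over $(v+M)\times M^{n-1}$, so that $F_1(0)=1$. The Fourier transform of $\one_M$ is $|Q|^{-1/2}\one_{M^\#}$. Integrating (S3) over $M^n$ therefore gives
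\[
\gamma\,|Q|^{1/2}=\sum_{v\in Q}F_1(v).
\]

Let $v\neq0$ have order $p^k$. The value $\rho[v]$ is well defined modulo $\mb Z_p$, and $F_1(v)=0$ by (S2) unless $\rho[v]\in\mb Z_p$. If $\rho[v]\in\mb Z_p$, the lattices $M_1:=M+\mc O_pv$ and $M_2:=M+p\mc O_pv$ are integral. The set $M_1^n\setminus M_2^n$ is the disjoint union of the cosets $(a_1v,\ldots,a_nv)+M^n$, for the primitive vectors $a\in(\mc O_p/p^k)^n$. The group $\gl_n(\mc O_p)$ permutes these cosets transitively, so (S1) gives
\[
\bigl(p^{2nk}-p^{2n(k-1)}\bigr)F_1(v)=F(M_1)-F(M_2).
\]
By the maximality of $M$, the right-hand side is $-1$ if $k=1$ and $0$ if $k>1$. Hence
\begin{equation}\label{key}
\gamma\,|Q|^{1/2}=1-\frac{\nu}{p^{2n}-1},
\end{equation}
where $\nu$ is the number of $v\in Q$ of order $p$ with $\rho[v]\in\mb Z_p$.

If $\gamma=1$, this contradicts $|Q|>1$. If $\gamma=-1$, let $r$ be the dimension over $\mb F_{p^2}$ of the $p$-torsion of $Q$. Then $r\leq m<2n$ and $|Q|\geq p^{2r}$, so \eqref{key} gives
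\[
\nu=(p^{2n}-1)(|Q|^{1/2}+1)>(p^r-1)(p^r+1).
\]
But $Q$ has only $p^{2r}-1$ elements of order $p$, again a contradiction.
\end{proof}

\section{The Hecke action on theta series}\label{sec:global}
We now prove Theorem \ref{main}. Let $T=\bigsqcup_i\mbf Dg_i$ be a double coset of similitude $\alpha$. Let $\mc X_\alpha$ be the set of $\mc O_K$-lattices in $V$ which agree with $\mc L$ at the primes dividing $N$ and are self-dual for $\alpha\tau$ at the good primes.

\begin{lemma}\label{invariants}
If $\mc M\in\mc X_\alpha$, then the class of $(\mc M,\alpha\tau)$ lies in $\Lambda(\ell,\delta,d)$. If $\alpha$ is a norm from $K$, it lies in $\Gen(\mc L,\tau)$.
\end{lemma}
\begin{proof}
Both assertions are local. At a good prime, $(\mc M,\alpha\tau)$ and $(\mc L,\tau)$ are self-dual, hence isometric. At $q\mid N$, the lattice is unchanged and the form is scaled by the unit $\alpha$, which preserves integrality, level, divisor and volume. If $\alpha$ is a norm, then it is the norm of a unit of $\mc O_q$, and multiplication by that unit is an isometry from $(\mc L_q,\alpha\tau)$ to $(\mc L_q,\tau)$.
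\end{proof}

Let $\alpha_N\in\wh{\mb Z}^\times$ equal $\alpha$ at the primes dividing $N$ and $1$ elsewhere, and put $\kappa:=\varphi(\alpha_N)=\pm1$. Let $h_i\in G(\mb A^N)$ be the component of $t_\alpha g_i^{-1}$ at the good primes. We define
\begin{equation}\label{action}
\lambda_{\mc L}\mid T:=\kappa^{mn}\sum_i\omega_\tau(h_i)\lambda_{\mc L}.
\end{equation}

\begin{proposition}\label{global}
We have $\theta(\cdot\,;\lambda_{\mc L},\tau)\mid T=\theta(\cdot\,;\lambda_{\mc L}\mid T,\alpha\tau)$ on $G_{\mb A}$. Suppose that $m\,v_p(\alpha)$ is even for every inert $p$, or that $m<2n+1$. Then $\lambda_{\mc L}\mid T$ is a finite linear combination of the $\lambda_{\mc M}$ with $\mc M\in\mc X_\alpha$.
\end{proposition}
\begin{proof}
Write $\theta=\theta(\cdot\,;\lambda_{\mc L},\tau)$ and $z:=\sqrt\alpha\in\mb R_{>0}$. For the rational element $t_\alpha$, we have $t_\alpha g_i^{-1}=h_i\,\mbf m(z1_n)\,z\,t_{\alpha_N}$. Left invariance under $t_\alpha$ and \eqref{extension} give
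\[
\theta(xg_i^{-1})=z^{-mn}\kappa^{mn}\,\theta\bigl(t_\alpha xt_\alpha^{-1}\,h_i\,\mbf m(z1_n)\bigr),\qquad x\in G_{\mb A}.
\]
Since $\omega_\tau(\mbf m(z1_n))\Phi_\tau=z^{mn}\Phi_{\alpha\tau}$, the first assertion follows from \eqref{scaling}.

Up to sign, $\lambda_{\mc L}\mid T$ is a product of local functions $f_p$. We have $f_p=\one_{\mc L_p^n}$ for $p\mid N$ and for almost all other $p$. If $p$ is good and $T_p=\bigsqcup_j\mbf D_pg_{p,j}$, then
\[
f_p=\sum_j\omega_\tau(t_\alpha g_{p,j}^{-1})\one_{\mc L_p^n}.
\]
By \eqref{scaling}, applying $\omega_{\alpha\tau}(k)$ with $k\in D_p$ replaces $g_{p,j}$ by $g_{p,j}k^{-1}$. This permutes the cosets $D_pg_{p,j}$, and $\omega_\tau(D_p)$ fixes $\one_{\mc L_p^n}$. So $f_p$ is spherical for $\alpha\tau$.

By \eqref{sign} and our hypothesis, $\gamma_p(\alpha\tau)=-1$ can occur only if $m$ is odd and $m<2n+1$, and then $m<2n$. Hence Proposition \ref{split} or \ref{inert} applies to $f_p$ at every good prime. Expanding the product proves the second assertion.
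\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In (1) and (3), the algebra is generated by double cosets with $v_p(\alpha)$ even at every inert $p$. In (2), $m$ is even or $m<2n+1$. So Proposition \ref{global} applies in each case. It shows that $T$ sends the theta series of $(\mc L,\tau)$ to a linear combination of those of the $(\mc M,\alpha\tau)$ with $\mc M\in\mc X_\alpha$. These lie in the required space by Lemma \ref{invariants}. Any other member of $\Lambda(\ell,\delta,d)$, or of the genus, has the same $N$ and may take the place of $(\mc L,\tau)$.
\end{proof}

\section{Explicit coefficients and change of degree}\label{sec:coefficients}
In this Section, we identify the coefficients in Proposition \ref{global} with those of \cite[Theorem 9.7]{BP}. We first recall the objects in that statement. All lattices below agree with $\mc L$ at the primes dividing $N$, and all matrices and functions are taken over $\mb A^N$.

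By the Iwasawa decomposition, each left coset of similitude $\alpha$ has a representative $g=\mbf n(s)\mbf p(R)$, where $\mbf p(R):=\diag(\alpha\wh R,R)$. Then $t_\alpha g^{-1}=\mbf m(R^*)\mbf n(-s)$, so the corresponding term of \eqref{action} is given by
\begin{equation}\label{coset}
(\lambda\mid g)(x):=\kappa^{mn}\beta(R^*)\,\psi\bigl(-\tr(\tau[xR^*]s)\bigr)\,\lambda(xR^*).
\end{equation}
Let $\mbf D_0$ be the block upper triangular subgroup of $\mbf D$. These representatives embed $\mc H^{(n)}$ in the Hecke algebra $\mc H_0$ of the Siegel parabolic subgroup with respect to $\mbf D_0$. Formula \eqref{coset} also defines $\lambda\mid X$ for $X\in\mc H_0$ and $\lambda$ fixed by $\mbf D_0\cap G$. In a product of operators, the form is rescaled by the similitude after each factor.

\begin{defn}[{\cite[Definition 9.5]{BP}}]
Let $n\geq2$, and choose the representatives with $R=\left(\begin{smallmatrix}R_1&*\\0&y\end{smallmatrix}\right)$, where $R_1$ has size $n-1$. Let $s_1$ be the upper left block of $s$ of that size. The linear map $\Psi$ replaces the coset of $\mbf n(s)\mbf p(R)$ by $\kappa^m\beta(\bar y)$ times the coset of $\mbf n(s_1)\mbf p(R_1)$.
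\end{defn}

Thus $\Psi$ is the constant term along the parabolic subgroup with Levi factor $K^\times\times\mathrm{GU}(n-1,n-1)$, evaluated at an unramified character of the first factor and twisted by $\kappa^m$. In particular, it is a homomorphism $\mc H^{(n)}\to\mc H^{(n-1)}$ preserving similitudes. If we indicate the degree by a subscript, then \eqref{coset} shows that
\begin{equation}\label{siegel}
(\lambda_{\mc L,n}\mid T)(x,0)=(\lambda_{\mc L,n-1}\mid\Psi(T))(x).
\end{equation}

Now take $n=m$. Put $E:=\prod_{p\nmid N}\gl_m(\mc O_p)$, and let $\mc B$ be the set of integral matrices in $\gl_m(K\otimes\mb A^N)$. A \emph{basis} of a lattice $\mc M$ is a matrix $\zeta$ in this group whose columns generate $\mc M_p$ at every good $p$. We put $\lambda'_{\mc M}:=\one_{\zeta E}$.

\begin{defn}[{\cite[Sections 4 and 7]{BP}}]
For $X\in\mc H_0$ of similitude $\alpha$, a lattice $\mc L'\subseteq\mc L$ and a lattice $\mc M$ with basis $\zeta$, put
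\[
\epsilon(\mc L',\mc M,X):=(\lambda'_{\mc L'}\mid X)(\zeta).
\]
For an isometry class $C$, let $\epsilon(\mc L,C,X)$ be the sum of $\epsilon(\mc L,\mc M,X)$ over the $\mc M$ with $(\mc M,\alpha\tau)\in C$, extended linearly in $X$. For a double coset $T\in\mc H^{(m)}$, put
\[
\eta(T):=\sum_{a\in E\backslash\mc B/E}\beta(a)\,T_a\cdot\mbf D_0\mbf m(\wh a)\mbf D_0,
\]
where $T_a$ consists of the cosets of $T$ for which $\alpha^{-m}N_{K/\mb Q}(\det(aR))$ is a unit. We extend $\eta$ linearly.
\end{defn}

Written out by \eqref{coset}, $\epsilon(\mc L,C,X)$ is the sum of Gauss sums in \cite[Proposition 4.5]{BP}. The next Lemma is an instance of Gelfand's trick.

\begin{lemma}\label{symmetry}
Let $T\in\mc H^{(m)}$ be a double coset of similitude $\alpha$, and let $\mc M\in\mc X_\alpha$ have basis $\zeta$. Then $(\lambda_{\mc L}\mid T)(\zeta)=\epsilon(\mc L,\mc M,\eta(T))$.
\end{lemma}
\begin{proof}
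We first show that the assertion is equivalent to
\begin{equation}\label{twosums}
\sum_{\mc L'\subseteq\mc L}\epsilon(\mc L',\mc M,T)=\sum_{\mc M'\subseteq\mc M}\epsilon(\mc L,\mc M',T).
\end{equation}
The left-hand side equals $(\lambda_{\mc L}\mid T)(\zeta)$, because $\lambda_{\mc L}=\sum_{\mc L'\subseteq\mc L}\lambda'_{\mc L'}$ on invertible matrices. Let $S_0$ be the group of integral Hermitian matrices. The double cosets $\mbf D_0\mbf m(\wh a)\mbf D_0$ together consist of the left cosets of $\mbf m(\wh a)\mbf n(s)$, with $a\in E\backslash\mc B$ and $s\in S_0/a^*S_0a$. As $\alpha\tau[\zeta]$ is integral, such a coset sends a function $\lambda$ to one with value $\beta(a^*)\lambda(\zeta a^*)$ at $\zeta$. There are $|\det a|_K^{-m}=(\beta(a)\beta(a^*))^{-1}$ choices of $s$. Hence
\[
\epsilon(\mc L,\mc M,\eta(T))=\sum_{a\in E\backslash\mc B}(\lambda'_{\mc L}\mid T_a)(\zeta a^*).
\]
A coset of $T$ contributes at $\zeta a^*$ only if $\zeta a^*R^*$ is a basis of $\mc L$, and then Gram determinants show that it belongs to $T_a$. So we may replace $T_a$ by $T$, which gives the right-hand side of \eqref{twosums}.

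We now match the two sums term by term. Let $I$ denote the antidiagonal matrix of ones, of the size required. By self-duality, $\mc L$ and $\mc M$ have bases $\xi$ and $\zeta$ with $\tau[\xi]=\alpha\tau[\zeta]=I$. Write $\xi=\zeta R^*$, so that $RIR^*=\alpha I$. By the Cartan decomposition of the similitude group of $I$ \cite[\S3.5]{Ca}, we may choose these bases so that $R$ is diagonal. (The two compact factors can be scaled to be unitary, since units are norms.) Put $\mbf p:=\mbf p(R)$.

If $\mc L'\subseteq\mc L$ and $\mc M'$ have bases $\xi'$ and $\zeta'$ with $\xi'=\zeta'R'^*$, then \eqref{coset} gives
\[
\epsilon(\mc L',\mc M',T)=\kappa^{m^2}\beta(R'^*)\int\one_T\bigl(\mbf n(s)\mbf p(R')\bigr)\,\psi\bigl(-\tr(\tau[\xi']s)\bigr)\,ds,
\]
where $s$ runs over the Hermitian matrices and $S_0$ has volume one. For $a,b\in\mc B/E$, let $\mc L_a$ and $\mc M_b$ be the sublattices with bases $\xi a$ and $\zeta b$. For the pair $(\mc L_a,\mc M)$, we have $R'=a^*R$, and we take $asa^*$ as the new variable; the measure is multiplied by $\beta(a)\beta(a^*)$. For $(\mc L,\mc M_b)$, we have $R'=R\wh b$, and we take $\alpha^{-1}R^*sR$; this preserves the measure and $\tr(Is)$. With $c:=\kappa^{m^2}\beta(R^*)$, we obtain
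\begin{align*}
\epsilon(\mc L_a,\mc M,T)&=c\,\beta(a^*)^{-1}\int\one_T\bigl(\mbf m(a)^{-1}\mbf n(s)\,\mbf p\bigr)\,\psi(-\tr(Is))\,ds,\\
\epsilon(\mc L,\mc M_b,T)&=c\,\beta(b)^{-1}\int\one_T\bigl(\mbf p\,\mbf n(s)\,\mbf m(b)\bigr)\,\psi(-\tr(Is))\,ds.
\end{align*}

The anti-automorphism $g\mapsto Ig^tI$ of $\mbf G$ preserves $\mbf D$. It also preserves $T$, since $T$ has a diagonal representative and $I\in\mbf D$. It fixes $\mbf p$, because $IRI=\alpha\wh R$. It sends $\mbf n(s)$ to $\mbf n(Is^tI)$, and $\mbf m(b)$ to $\mbf m(a)^{-1}$ with $a=I\bar bI$. The substitution $s\mapsto Is^tI$ preserves the measure and $\tr(Is)$, and $\beta(a^*)=\beta(b)$. So the two expressions are equal for this $a$. As $b\mapsto I\bar bI$ permutes $\mc B/E$, this proves \eqref{twosums}.
\end{proof}

We write $\theta_n(C)$ for the degree-$n$ theta series of an isometry class $C$.

\begin{theorem}[{\cite[Theorem 9.7]{BP}}]\label{explicit}
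Let $T\in\mc H^{(n)}$. If $m\leq n$, put $\widetilde T:=\Psi^{n-m}(T)$. If $m>n$, suppose that $\widetilde T\in\mc H^{(m)}$ satisfies $\Psi^{m-n}(\widetilde T)=T$. Then
\[
\theta_n([(\mc L,\tau)])\mid T=\sum_{C\in\Lambda(\ell,\delta,d)}\epsilon(\mc L,C,\eta(\widetilde T))\,\theta_n(C).
\]
If $\widetilde T$ is even, the sum may be restricted to $\Gen(\mc L,\tau)$. If $T$ is even, then $\widetilde T$ is even for $m\leq n$, and an even $\widetilde T$ exists for $m>n$.
\end{theorem}
\begin{proof}
As $\Psi$ preserves similitudes, we may assume that all double cosets in $T$ and $\widetilde T$ have the same similitude $\alpha$. Apply Proposition \ref{global} in degree $\max(m,n)$, where its hypothesis always holds, and restrict to the smaller degree by \eqref{siegel}. This gives one finitely supported family $c(\mc M)$, $\mc M\in\mc X_\alpha$, with
\[
\lambda_{\mc L,n}\mid T=\sum_{\mc M}c(\mc M)\lambda_{\mc M,n},\qquad \lambda_{\mc L,m}\mid\widetilde T=\sum_{\mc M}c(\mc M)\lambda_{\mc M,m}.
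\]
No member of $\mc X_\alpha$ contains another. Evaluating the second identity at a basis of $\mc M$ therefore gives $c(\mc M)=\epsilon(\mc L,\mc M,\eta(\widetilde T))$, by Lemma \ref{symmetry}. By Lemma \ref{invariants} and Section \ref{sec:prelim}, the class of $(\mc M,\alpha\tau)$ lies in $\Lambda(\ell,\delta,d)$ exactly when $\mc M\in\mc X_\alpha$. The first identity and Proposition \ref{global} now give the formula, and Lemma \ref{invariants} gives the restriction to the genus.

It remains to show that $\Psi$ is surjective on the even subalgebras. An even double coset is the product of a central one and one of similitude $1$. The map $\Psi$ sends the coset of a scalar to a nonzero multiple of the coset of the same scalar. So it suffices to treat similitude $1$, one prime at a time. The Satake isomorphism \cite[Theorem 4.1]{Ca} identifies this local algebra with the symmetric Laurent polynomials in $z_1,\ldots,z_{2n}$ if $p$ is split, and with the symmetric polynomials in $z_1+z_1^{-1},\ldots,z_n+z_n^{-1}$ if $p$ is inert. By transitivity of constant terms, $\Psi$ substitutes nonzero constants for two of the $z_i$, respectively for one. The relation $e_j(z,c)=e_j(z)+c\,e_{j-1}(z)$ shows inductively that the image contains every elementary symmetric polynomial $e_j$ in the remaining variables. In the split case, it also contains the inverse of their product, a multiple of the image of $(z_1\cdots z_{2n})^{-1}$. These elements generate the target.
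\end{proof}

\end{document}
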